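\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks=true]{hyperref}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hs}{\widehat{s}}
\newcommand{\ts}{\widetilde{s}}
\newcommand{\PBin}{\mathbf{PBin}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\FDP}{\textnormal{FDP}}
\newcommand{\FDX}{\textnormal{FDX}}
\newcommand{\LR}{[\textnormal{LR}]}
\newcommand{\GR}{[\textnormal{GR}]}
\newcommand{\HLR}{[\textnormal{HLR}]}
\newcommand{\HGR}{[\textnormal{HGR}]}
\newcommand{\PB}{[\textnormal{PB}]}
\newcommand{\IPB}{[\textnormal{IPB}]}
\newcommand{\THz}{[\textnormal{TH}]}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{lemma}{Lemma}[section]

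\begin{document}
\title[Exact FDX control for heterogeneous tests]{Exact and admissible control of the false discovery exceedance for heterogeneous tests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For independent $p$-values with known null distribution functions $F_i$, $1\le i\le m$, D\"ohler and Roquain proved that a Poisson-binomial step-down procedure $\PB$ controls the false discovery exceedance (FDX), and asked whether their way of using the $F_i$'s is optimal. We introduce a procedure $\THz$ that compares total cumulative hazards with constants depending neither on $m$ nor on the $F_i$'s. It controls the FDX under the same assumption as $\PB$, for arbitrary $F_i$'s. For continuous $F_i$'s, its FDX equals the nominal level in every configuration where the alternative $p$-values vanish and an exceedance is possible. If in addition the $F_i$'s are positive on $(0,1]$, it is admissible among all monotone procedures. From $\THz$ we derive a second procedure $\IPB$, also valid for arbitrary $F_i$'s, that always contains $\PB$ and can make more rejections by an arbitrarily large factor. The two goals have to be separated: for some $F_i$'s, no valid monotone procedure containing $\PB$ approaches the nominal level in all these configurations. The main tool is a monotonicity property of Efron type for Bernoulli sequences conditioned to stay above a boundary.
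\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background}
The false discovery proportion (FDP) of a multiple testing procedure is the fraction of its rejections that are erroneous, and its expectation is the false discovery rate (FDR) of \cite{BH}. Standard procedures treat all null $p$-values as uniform. This is inadequate when the $p$-values are weighted, as in \cite{Holm}, or when the tests are discrete, as in \cite{WW}. In both situations each $p$-value comes with its own known null distribution function $F_i$. This paper studies how much can be gained from that knowledge.

\subsection{FDX control}
Given $\alpha,\zeta\in(0,1)$, a procedure controls the false discovery exceedance if
$$\FDX=\P(\FDP>\alpha)\le\zeta,$$
see \cite{LR,GW} and the recent account \cite{Hem}. The following step-down procedures have this property in finite samples.
\begin{itemize}
\item For uniform nulls, the procedure $\LR$ of Lehmann and Romano \cite{LR} relies on Markov's inequality. Its improvement $\GR$ by Guo and Romano \cite{GR} relies on binomial tails and requires independence. Extensions are given in \cite{GHS,DR15}.
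\item For heterogeneous nulls, D\"ohler and Roquain \cite{DR} obtained versions $\HLR$ and $\HGR$ of these procedures, through arithmetic and geometric averaging of the $F_i$'s. They also obtained, under independence, a Poisson-binomial procedure $\PB$ that contains both. We know of no later improvement of $\PB$.
\end{itemize}
The critical values of $\PB$ are fixed in advance. At each step it guards against the largest $F_i$'s, even if the corresponding hypotheses have long been rejected. Romano and Wolf \cite{RW} proposed letting critical values depend on the hypotheses already rejected, but their heuristic does not give finite sample control in general \cite{DR15}. The obstacle under independence is that the proof used in \cite{LR,Roq,DR} locates a possible exceedance at an index determined by the alternative $p$-values alone. With data-dependent critical values, that index also depends on the nulls.

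The discussion of \cite{DR} asks whether its treatment of heterogeneity is optimal in some sense. Admissibility results are available for other problems, such as simultaneous bounds on the FDP \cite{GHSol} and FDR control with e-values \cite{SW}, and simultaneous bounds for heterogeneous tests are developed in \cite{Per}. These works do not address the optimality of a single rejection set under the FDX criterion.

\subsection{Contributions}
Under the independence assumption used for $\PB$, we prove the following.
\begin{itemize}
\item A new \emph{total hazard} procedure $\THz$ controls the FDX for arbitrary $F_i$'s (Theorem~\ref{th:control}). It adapts to the hypotheses already rejected and runs in polynomial time.
\item For continuous $F_i$'s, the FDX of $\THz$ is exactly $\zeta$ for every set of more than $\alpha m$ true nulls, when the other $p$-values vanish. Under a mild support condition, no valid monotone procedure improves on it (Theorem~\ref{th:opt}).
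\item A procedure $\IPB$ built from $\THz$ controls the FDX and contains $\PB$, for arbitrary $F_i$'s (Theorem~\ref{th:ipb}). The gain of both procedures over $\PB$ is unbounded (Proposition~\ref{prop:gain}).
\item Among monotone procedures, containing $\PB$ can be incompatible with exactness (Proposition~\ref{prop:no}). In particular $\THz$ does not always contain $\PB$.
\end{itemize}
Several ingredients are classical. Our statistic is the total time on test \cite{ES}, written on the cumulative hazard scale as in \cite{Nor}. Maximizing it over candidate null sets follows closed testing \cite{MPG,GW} and \cite{RW}. Making some rejections without a test is the augmentation idea of \cite{vdL}, and the restriction to monotone procedures is in the spirit of \cite{LRS}. The new part of the argument is the control of a null-dependent exceedance index. It rests on Lemma~\ref{lem:efron}, a relative of Efron's monotonicity theorem \cite{Efr}.

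Section~\ref{sec:frame} fixes the setting and Section~\ref{sec:new} contains the procedures and main results. Sections~\ref{sec:weight} and~\ref{sec:disc} deal with weighted and discrete tests. Section~\ref{sec:discussion} is a discussion, and the proofs are in Section~\ref{sec:proofs}.

\section{Framework}\label{sec:frame}

\subsection{Setting}
We observe $p$-values $p=(p_1,\dots,p_m)\in[0,1]^m$. Under a distribution $P$ of the model, $\cH_0$ is the set of true nulls and $\cH_1$ is its complement, of size $m_1$. We are given distribution functions $F_i$ on $[0,1]$, with $F_i(0)=0$, such that $\P(p_i\le t)\le F_i(t)$ for all $t$ whenever $i\in\cH_0$. As in \cite{DR}, we use the assumptions
\begin{align}
&\text{the $p_i$, $i\in\cH_0$, are mutually independent and independent of $(p_i)_{i\in\cH_1}$;}\tag{Indep}\label{Indep}\\
&\text{every $F_i$ is continuous.}\tag{Cont}\label{Cont}
\end{align}
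The second one is needed only for optimality. The cumulative hazards are
$$\Lambda_i(t)=-\log(1-F_i(t))\in[0,\infty].$$
Let $\sigma$ be a permutation that sorts the $p$-values increasingly, with ties broken by any rule, and put $p_{(\ell)}=p_{\sigma(\ell)}$. For $I\subset\{1,\dots,m\}$, let $p_{(k:I)}$ be the $k$th smallest of $(p_i)_{i\in I}$. An order statistic that does not exist is set to $+\infty$.

For each $I$, let $Q_I$ be the distribution with $\cH_0=I$ under which the $p_i\sim F_i$, $i\in I$, are independent and $p_i=0$ for $i\notin I$. These are the heterogeneous analogues of the Dirac-uniform configurations. We write $Q=Q_{\{1,\dots,m\}}$.

\subsection{False discovery exceedance and stages}
A procedure is a measurable map $p\mapsto R(p)\subset\{1,\dots,m\}$, and
$$\FDP(R)=\frac{|R\cap\cH_0|}{|R|\vee1},\qquad \FDX(R,P)=\P_P(\FDP(R)>\alpha).$$
We call $R$ \emph{monotone} if the number $|R(p)|$ is non-increasing in each $p_i$. Every step-down or step-up procedure with fixed critical values is monotone.

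It is convenient to index the steps by a number $s\ge0$ of true discoveries, which we call the \emph{stage}. Put
$$\gamma=\frac{\alpha}{1-\alpha},\qquad k_s=\lfloor\gamma s\rfloor+1,\qquad \ell_s=s+k_s,\qquad R_s=\{\sigma(\ell):1\le \ell\le(\ell_s-1)\wedge m\}.$$
Since $\FDP(R)>\alpha$ is equivalent to $|R\cap\cH_0|>\gamma|R\cap\cH_1|$, we have
\begin{align}
|R_s\cap\cH_1|\ge s&\ \Longrightarrow\ \FDP(R_s)\le\alpha;\label{safe}\\
m_1=s\text{ and }|R|\ge\ell_s&\ \Longrightarrow\ \FDP(R)>\alpha.\label{unsafe}
\end{align}

\subsection{The Poisson-binomial procedure}\label{sec:pb}
Let $\PBin[(\pi_i)_i]$ denote a sum of independent Bernoulli variables with means $\pi_i$. The critical value $\tau^{\rm PB}_\ell$ of \cite{DR} is the largest $t$ (among the support points, in the discrete case) such that
$$\P\big(\PBin[(F_i(t))_{i\in I}]\ge\lfloor\alpha\ell\rfloor+1\big)\le\zeta\quad\text{for all $I$ with }|I|=m-\ell+\lfloor\alpha\ell\rfloor+1.$$
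These values are non-decreasing in $\ell$. The procedure $\PB$ rejects $\sigma(1),\sigma(2),\dots$ as long as $p_{(\ell)}\le\tau_\ell^{\rm PB}$.

Put $\tau_s=\tau^{\rm PB}_{\ell_s}$ if $\ell_s\le m$, and $\tau_s=1$ otherwise. Because $\lfloor\alpha\ell_s\rfloor+1=k_s$, every set $B$ of size $s$ satisfies
\begin{equation}\label{beta}
\beta(B):=\P\big(\PBin[(F_i(\tau_s))_{i\notin B}]\ge k_s\big)\le\zeta .
\end{equation}

\section{New FDX controlling procedures}\label{sec:new}

\subsection{Tool}
For $1\le k\le|I|$, the \emph{total hazard} accumulated in $I$ up to its $k$th smallest $p$-value is
$$T_k(I)=\sum_{i\in I}\Lambda_i\big(p_i\wedge p_{(k:I)}\big).$$
We set $T_k(I)=+\infty$ if $k>|I|$. Under \eqref{Cont} and $Q_I$, the variables $T_1(I),\dots,T_{|I|}(I)$ are distributed as the first arrival times of a Poisson process of rate one, whatever the $F_i$'s are (see Section~\ref{sec:proofopt}). A single calibration will therefore serve all null sets at once.

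Let $\Pi(\cdot)$ be the counting function of such a process. Define $\lambda_0,\lambda_1,\dots$ successively by
\begin{equation}\label{lambda}
\P\big(\Pi(\lambda_j)\ge\ell_j-s\ \text{ for all }0\le j\le s\big)=\zeta,\qquad s=0,1,\dots
\end{equation}
Each equation has a unique solution $\lambda_s\in(0,\infty)$. Indeed, its left-hand side is continuous and strictly increasing in $\lambda_s$, from $0$ to the probability of the constraints with $j<s$. This limit is $1$ for $s=0$. For $s\ge1$ it exceeds $\zeta$, because those constraints hold on the event defining $\lambda_{s-1}$, and also when $[0,\max_{j<s}\lambda_j]$ contains exactly $k_{s-1}-1$ points, all before $\min_{j<s}\lambda_j$.

The constants $\lambda_s$ depend only on $(\alpha,\zeta)$. The constraint with $j=s$ shows that $\lambda_s$ is at least the $\zeta$-quantile of the Gamma distribution with shape $k_s$. If $k_s=1$, then $\lambda_s=-\log(1-\zeta)$. We never assume that $\lambda_s$ increases with $s$.

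\subsection{Total hazard procedure}

\begin{definition}
For $0\le s\le m$, let
$$Z_s=\max_{|I|=m-s}T_{k_s}(I),\qquad \hs=\min\{s:Z_s>\lambda_s\}.$$
The total hazard procedure $\THz$ rejects $R_{\hs}$.
\end{definition}

The index $\hs$ exists because $Z_s=+\infty$ when $\ell_s>m$. The procedure is monotone because each $Z_s$ is non-decreasing in $p$.

\begin{theorem}\label{th:control}
Under \eqref{Indep}, for arbitrary $F_1,\dots,F_m$, we have $\FDX(\THz,P)\le\zeta$. This bound also holds conditionally on $(p_i)_{i\in\cH_1}$.
\end{theorem}

\begin{theorem}\label{th:opt}
Assume \eqref{Cont}.
\begin{itemize}
\item[(i)] For every $I$ with $|I|>\alpha m$, we have $\FDX(\THz,Q_I)=\zeta$. If the $p$-values outside $I$ are set to $\delta$ instead of $0$, the FDX tends to $\zeta$ as $\delta\to0$.
\item[(ii)] Assume also that $F_i(t)>0$ for all $i$ and all $t>0$. Let $R$ be a monotone procedure with $\FDX(R,Q_I)\le\zeta$ for all $I$. If $|R|\ge|\THz|$ $Q$-almost surely, then $|R|=|\THz|$ $Q$-almost surely.
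\end{itemize}
\end{theorem}

In (i), the restriction on $I$ is natural: if $|I|\le\alpha m$, even rejecting everything gives $\FDP\le\alpha$. In (ii), the competitor need not be a stepwise procedure, need not follow the order $\sigma$, and need not contain $\THz$.

\begin{remark}
No enumeration of subsets is needed. Let $\Sigma_n(\cdot)$ denote the sum of the $n$ largest entries of a list. Classifying the sets $I$ by the rank $r$ of their $k_s$th element gives, for $\ell_s\le m$,
$$Z_s=\max_{k_s\le r\le\ell_s}\Big\{\Lambda_{\sigma(r)}(p_{(r)})+\Sigma_{k_s-1}\big(\Lambda_{\sigma(j)}(p_{(j)}),\,j<r\big)+\Sigma_{m-\ell_s}\big(\Lambda_{\sigma(j)}(p_{(r)}),\,j>r\big)\Big\}.$$
Two lists are sorted for each $r$, so all the $Z_s$ are obtained in $O(m^2\log m)$ operations.
\end{remark}

\begin{remark}
We have $e^{-T_k(I)}=\prod_{i\in I}\{1-F_i(p_i\wedge p_{(k:I)})\}$. Thus the geometric averaging behind $\HGR$ does lead to an optimal procedure, provided each $F_i$ is evaluated at its own censored $p$-value. For $\alpha<1/m$, $\THz$ continues as long as $\prod_{j\ge\ell}\{1-F_{\sigma(j)}(p_{(\ell)})\}\ge1-\zeta$. This is the heterogeneous Holm--\v{S}id\'ak procedure, see \cite{Holm,WW}.
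\end{remark}

\subsection{Improved Poisson-binomial procedure}
To obtain a procedure that always contains $\PB$, we use $\THz$ only when the data show that $\PB$ has left most of its level unspent. Call a stage $s$ a \emph{stop} if $p_{(\ell_s)}>\tau_s$. With $\beta$ as in \eqref{beta}, let
$$b_s=\max\big\{\beta(B):B\subset\{i:p_i\le\tau_s\},\ |B|=s\big\},\qquad\max\emptyset=0.$$
The maximum is attained by taking the $s$ smallest values of $F_i(\tau_s)$ among the eligible indices.

\begin{definition}
Fix $\eta\in(0,\zeta)$. Let $s_0$ be the first stop, and let $s_1$ be the index $\hs$ of $\THz$ run at level $\zeta-\eta$. The procedure $\IPB$ rejects $R_{s_1}$ if $s_1$ is a stop and $b_s\le\eta$ for every stop $s<s_1$. Otherwise it rejects $R_{s_0}$.
\end{definition}

\begin{theorem}\label{th:ipb}
For arbitrary $F_1,\dots,F_m$ and any $\eta\in(0,\zeta)$, the following hold.
\begin{itemize}
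\item Under \eqref{Indep}, $\FDX(\IPB,P)\le\zeta$.
\item For every $p$, the rejection set of $\IPB$ contains that of $\PB$.
\end{itemize}
\end{theorem}

\section{Application to weighting}\label{sec:weight}

Take super-uniform $p$-values $p_i^\circ$ and weights $w_i>0$ with mean $\bar w$. The geometric weighting of \cite{DR} has $F_i(t)=1-(1-t)^{w_i/\bar w}$. Writing $Y_i=-\log(1-p_i^\circ)/w_i$, we get
$$T_k(I)=\sum_{i\in I}w_i\,(Y_i\wedge Y_{(k:I)}),$$
and both parts of Theorem~\ref{th:opt} apply. They also apply to the arithmetic weighting $p_i^\circ/w_i$, after a common increasing change of scale into $[0,1]$, which does not affect $\THz$.

The next result quantifies the gain. In its proof, half of the hypotheses cannot produce small $p$-values, as happens with zero weights or with contingency tables that have small margins.

\begin{proposition}\label{prop:gain}
Fix $\alpha,\zeta,\theta\in(0,1)$ and $\eta\in(0,\zeta)$. For all large $n$, there are $m=2n$ continuous functions $F_i(t)\le t$ and a vector $p$ at which $\PB$ makes $\lfloor\theta n\rfloor$ rejections, while $\THz$ and $\IPB$ each make at least $n$.
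\end{proposition}

One would like a single procedure that contains $\PB$ and is exact in the sense of Theorem~\ref{th:opt}(i). Among monotone procedures this is impossible, even if only one hypothesis has a different weight.

\begin{proposition}\label{prop:no}
Let $\alpha\le1/2$, $m=\lceil1/\alpha\rceil+1$, $F_1(t)=(2t/\zeta)\wedge1$ and $F_i(t)=t$ for $i\ge2$. Let $R$ be a monotone procedure that contains $\PB$ and satisfies $\FDX(R,Q_I)\le\zeta$ for all $I$. Suppose that $\cH_0=\{2,3\}$, that $p_2,p_3$ are independent and uniform, and that all other $p$-values equal $\delta\in(0,\tau_1^{\rm PB}]$. Then the FDX of $R$ is at most $\zeta^2$.
\end{proposition}

\section{Application to discrete tests}\label{sec:disc}

Theorems~\ref{th:control} and~\ref{th:ipb} cover step functions $F_i$ without any randomization. In particular, $\IPB$ improves uniformly on the discrete version of $\PB$.

If randomization is acceptable, exactness can be restored. Suppose that the $p$-values take their values in $\{a_1<\dots<a_N=1\}$, with $a_1>a_0=0$. When $p_i=a_j$, draw $p_i^*$ uniformly in $(a_{j-1},a_j]$, independently for each $i$. Let $F_i^*$ interpolate $F_i$ linearly between the $a_j$. Then $p^*$ and the $F^*_i$ fit the setting of Section~\ref{sec:frame}, \eqref{Indep} is preserved, and \eqref{Cont} holds. Hence Theorems~\ref{th:control} and~\ref{th:opt}(i) apply. Since $p^*\le p$ and $F^*_i(a_j)=F_i(a_j)$, the randomized version of $\THz$ makes at least as many rejections as the non-randomized one.

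\section{Discussion}\label{sec:discussion}

For continuous heterogeneous nulls, the nominal level can be attained in all the configurations $Q_I$ with $|I|>\alpha m$ simultaneously, by a valid procedure whose constants are universal. This gives one answer to the optimality question of \cite{DR}. For arbitrary nulls, $\PB$ can be improved uniformly and by an unbounded factor.

The results have limits. Admissibility is proved within the class of monotone procedures, and it does not mean that $\THz$ is most powerful against every alternative. We do not claim that $\IPB$ is admissible. An explicit admissible procedure containing $\PB$ remains to be found, and by Proposition~\ref{prop:no} it cannot in general be both monotone and exact. Finally, all our control results use \eqref{Indep}, and we have not studied numerical performance.

\section{Materials for the proofs}\label{sec:proofs}

\subsection{Two combinatorial lemmas}
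A \emph{scan} consists of a finite set of owners $i$, each with a finite or infinite sequence of cells $(i,1),(i,2),\dots$, together with a total order on all cells in which $(i,j)$ precedes $(i,j+1)$. The scan reads answers $x_1,x_2,\dots\in\{0,1\}$. At step $a$ it visits the first remaining cell, say $(i,j)$.
\begin{itemize}
\item If $x_a=0$, this cell is removed.
\item If $x_a=1$, we set $J_i=j$ and remove all the cells of $i$.
\end{itemize}
The scan ends when no cell remains. Its outcome is $J=(J_i)_i$, with $J_i=\infty$ if $i$ never received the answer $1$.

Let $D$ be a \emph{down-set} of outcomes, that is, a set stable under decreasing coordinates. For a finite binary word $x$, put $g(x)=1$ if the scan reading $x$ ends within the length of $x$ with outcome in $D$, and $g(x)=0$ otherwise. We call $g$ a \emph{scan function}. Appending a letter to $x$ cannot decrease $g(x)$. For any word $y$, the map $x\mapsto g(yx)$ is again a scan function.

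Next we define classes $\cW_L$ of nonnegative functions on $\{0,1\}^L$. For $L\le1$, every nonnegative function belongs to $\cW_L$. For $L\ge2$, we declare $\mu\in\cW_L$ if
$$\mu(0\,\cdot),\ \mu(1\,\cdot)\in\cW_{L-1}\qquad\text{and}\qquad\mu(10\,\cdot)-\mu(01\,\cdot)\in\cW_{L-2}.$$
These classes are stable under multiplication by nonnegative constants.

\begin{lemma}\label{lem:hit}
For every scan function $g$ and every $\mu\in\cW_L$,
\begin{equation}\tag{H$_L$}
\sum_{x\in\{0,1\}^L}\mu(x)g(0x)\le\sum_{x\in\{0,1\}^L}\mu(x)g(1x).
\end{equation}
\end{lemma}

\begin{proof}
We prove (H$_L$) jointly with two other statements, each for all scans, all down-sets and all $\mu\in\cW_L$.
\begin{itemize}
\item[(R$_L$)] If $D$ does not depend on $J_i$, and $g'$ is the scan function obtained by deleting all the cells of $i$, then $\sum\mu(x)g(x)\le\sum\mu(x)g'(x)$.
\item[(M$_L$)] For $L\ge1$, $\sum\mu(x)g(x_2\cdots x_L)\le\sum\mu(x)g(x)$.
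\end{itemize}
All three statements are trivial for a scan without cells, so we assume that there is a first cell. Then $g$ vanishes on the empty word, which gives (R$_0$). Statement (M$_1$) holds because appending a letter cannot decrease $g$. The three implications below complete the induction.

\emph{(R$_L$) implies (H$_L$).} Let $(i,1)$ be the first cell. Let $D^1$ be the set of outcomes that belong to $D$ once $J_i$ is replaced by $1$. It is a down-set that contains $D$ and does not depend on $J_i$. Let $\tilde g$ be the scan function for $D^1$ with the cell $(i,1)$ removed. Then $g(0x)\le\tilde g(x)$, and deleting all the cells of $i$ turns $\tilde g$ into $g(1\,\cdot)$. Now apply (R$_L$).

\emph{(H$_{L-2}$) and (M$_{L-1}$) imply (M$_L$) for $L\ge2$.} Write $x=x_1x_2z$. By (H$_{L-2}$),
$$\sum_x\mu(x)\{g(x_1z)-g(x_2z)\}=\sum_z\{\mu(10z)-\mu(01z)\}\{g(1z)-g(0z)\}\ge0.$$
For each value of $x_1$, apply (M$_{L-1}$) to $g(x_1\,\cdot)$ and $\mu(x_1\,\cdot)$. This gives $\sum\mu(x)g(x_1z)\le\sum\mu(x)g(x)$, and (M$_L$) follows.

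\emph{(R$_{L-1}$) and (M$_L$) imply (R$_L$) for $L\ge1$.} Suppose first that the first cell does not belong to $i$. Deleting the cells of $i$ then turns $g(x_1\,\cdot)$ into $g'(x_1\,\cdot)$, and we apply (R$_{L-1}$) for each $x_1$. If the first cell belongs to $i$, the deletion turns $g(x_1\,\cdot)$ into $g'$ for both values of $x_1$. Hence
$$\sum\mu(x)g(x)\le\sum\mu(x)g'(x_2\cdots x_L)\le\sum\mu(x)g'(x),$$
by (R$_{L-1}$) and then (M$_L$).
\end{proof}

For a word $x$, write $S_a=x_1+\dots+x_a$.

\begin{lemma}\label{lem:efron}
Let $g$ be a scan function and let $c_1,\dots,c_L$ be integers. Let $h(v)$ be the average of $g$ over the words $x\in\{0,1\}^L$ such that $S_a\ge c_a$ for all $a\le L$ and $S_L=v$. Then $h$ is non-decreasing on the set of $v$ for which such words exist.
\end{lemma}

\begin{proof}
Replace $(c_a)$ by the pointwise minimum of the paths $(S_a)$ that satisfy the constraints. This leaves the set of allowed words unchanged, so we may assume that $c_0=0$ and $c_{a+1}-c_a\in\{0,1\}$.

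Let $N_{a,n}$ be the number of words of length $a$ that satisfy the constraints up to time $a$ and have $S_a=n$. It is positive exactly when $c_a\le n\le a$. For such $n$ and $a\ge1$, let $\pi_a(n)$ be the proportion of these words that end with $1$. Put $\pi_a(n)=1$ for all $n\ge a$, including when $a=0$. For $n>c_a$, let $d_a(n)=\pi_a(n)-\pi_a(n-1)$.

\emph{Step 1: $d_a(n)$ is nonnegative and non-increasing in $n$.} For $c_a<n\le a$ we have
$$\pi_a(n)N_{a,n}=N_{a-1,n-1}=(1-\pi_a(n-1))N_{a,n-1},\qquad\pi_{a+1}(n)=\frac{N_{a,n-1}}{N_{a,n-1}+N_{a,n}}.$$
It follows that
\begin{equation}\label{rec}
\pi_{a+1}(n)=\frac{\pi_a(n)}{1+d_a(n)},\qquad1-\pi_{a+1}(n)=\frac{1-\pi_a(n-1)}{1+d_a(n)}.
\end{equation}
These identities also hold trivially for $n>a$.

We use induction on $a$, starting from $d_0=0$. Put $q(n)=d_a(n)/(1+d_a(n))$, which is nonnegative and non-increasing. Then \eqref{rec} reads
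$$\pi_{a+1}(n)=\pi_a(n)(1-q(n))=\pi_a(n-1)+(1-\pi_a(n-1))q(n).$$
Therefore, for $n\ge c_a+2$,
$$d_{a+1}(n)=(1-\pi_a(n-1))\,q(n)+\pi_a(n-1)\,q(n-1)\in[q(n),q(n-1)].$$
If $c_{a+1}=c_a$, there is one more term. In that case $\pi_{a+1}(c_a)=0$, so $d_{a+1}(c_a+1)=\pi_{a+1}(c_a+1)\ge q(c_a+1)$. This proves Step 1.

\emph{Step 2: some members of the classes $\cW$.} For $n\ge c_a$, put $\omega_a(n,1)=\pi_a(n)$ and $\omega_a(n,0)=1-\pi_a(n+1)$. For $n<c_a$, put $\omega_a(n,\cdot)=0$. We claim that
\begin{equation}\label{local}
\omega_a(n+1,1)\,\omega_{a+1}(n+1,0)-\omega_a(n,0)\,\omega_{a+1}(n+1,1)\ge0.
\end{equation}
This is clear for $n<c_a$. For $n\ge c_a$, by \eqref{rec} the left-hand side equals
$$\pi_a(n+1)(1-\pi_a(n+1))\Big\{\frac1{1+d_a(n+2)}-\frac1{1+d_a(n+1)}\Big\},$$
which is nonnegative by Step 1.

Fix $v$ with $c_L\le v<L$. For $z\in\{0,1\}^{L-a}$, define
$$\mu_{a,n}(z)=\one\{n+z_1+\dots+z_{L-a}=v\}\prod_{b=1}^{L-a}\omega_{a+b}(n+z_1+\dots+z_b,\,z_b).$$
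Fixing the first letter $z_1$ gives a nonnegative multiple of $\mu_{a+1,n+z_1}$. By \eqref{local}, $\mu_{a,n}(10\,\cdot)-\mu_{a,n}(01\,\cdot)$ is a nonnegative multiple of $\mu_{a+2,n+1}$. Downward induction on $a$ shows that $\mu_{a,n}\in\cW_{L-a}$.

\emph{Step 3: coupling.} A uniform allowed word with $S_L=v$ can be generated backwards: given $S_a=n$, take $x_a=\one\{U_a\le\pi_a(n)\}$, where the $U_a$ are independent uniform variables. Using the same $U_a$, generate a word $x$ with sum $v$ and a word $x'$ with sum $v+1$.

Since $\pi_a(n)\le\pi_a(n+1)$, the two words agree, going backwards, until a position $a$ where $x_a=0$ and $x'_a=1$. Their partial sums then coincide, so all earlier letters agree. Thus $x=y0z$ and $x'=y1z$, where $y$ has length $a-1$. If $y$ is allowed and has sum $n\ge c_a$, this pair has probability $d_a(n+1)N_{a-1,n}^{-1}\,\mu_{a,n}(z)$. No other $y$ occurs. Consequently $h(v+1)-h(v)$ is a nonnegative combination of sums
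$$\sum_z\mu_{a,n}(z)\{g(y1z)-g(y0z)\}.$$
Each of them is nonnegative by Step 2 and Lemma~\ref{lem:hit}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:control}}
Condition on the alternative $p$-values, and denote their ordered values by $u_1\le\dots\le u_{m_1}$. Put $u_{m_1+1}=+\infty$. For $j\le m_1$, let $B_j$ be the set of indices of the $j$ smallest ones. Let
$$V(t)=|\{i\in\cH_0:p_i\le t\}|,\qquad\rho_j=p_{(k_j:B_j^c)}.$$
For $j\le s\le m_1$, the set $B_j^c$ contains at most $s-j$ alternatives with a $p$-value below $u_{s+1}$. Hence
\begin{equation}\label{count}
\rho_j<u_{s+1}\ \Longrightarrow\ V(\rho_j)\ge k_j-(s-j)=\ell_j-s.
\end{equation}

\emph{Step 1: representing the nulls by a scan.} For $i\in\cH_0$, let $H_i\le\Lambda_i$ be the cumulative hazard of the true distribution of $p_i$. We may write $p_i=\inf\{t\in[0,1]:H_i(t)\ge e_i\}$, with independent standard exponential variables $e_i$.

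Fix $\eps>0$ and write $e_i=\eps(J_i-1)+\delta_i$, with $J_i\in\{1,2,\dots\}$ and $\delta_i\in(0,\eps]$. The $J_i$ are geometric and independent of the $\delta_i$, and we condition on the $\delta_i$ too. Give the cell $(i,j)$, $j\ge1$, the time
$$t_{i,j}=\inf\{t\in[0,1]:H_i(t)\ge\eps(j-1)+\delta_i\},$$
so that $p_i=t_{i,J_i}$. Order the cells lexicographically by $(t_{i,j},i,j)$. By lack of memory, $J$ can be realized as the outcome of this scan, reading an infinite sequence $x_1,x_2,\dots$ of independent Bernoulli variables with mean $1-e^{-\eps}$.

Let $K(t)$ be the number of visited cells with time at most $t$. These cells are visited before all others, so
\begin{equation}\label{SV}
S_{K(t)}=V(t),\qquad t\in[0,1].
\end{equation}
A visited cell $(i,j)$ with time at most $t$ has $t_{i,j}\le p_i\wedge t$, and therefore $\eps(j-1)\le\Lambda_i(p_i\wedge t)$. Thus
$$K(t)\le m+\eps^{-1}\sum_{i\in\cH_0}\Lambda_i(p_i\wedge t).$$
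For $u\in[0,1]$, define the censored statistic
$$Z_j(u)=\max_{|I|=m-j}\ \sum_{i\in I}\Lambda_i\big(p_i\wedge p_{(k_j:I)}\wedge u\big),$$
and put $Z_j(\infty)=Z_j$. It is non-decreasing in $u$, and it equals $Z_j$ if $p_{(\ell_j)}\le u$. Let $L_j=m+\lfloor\lambda_j/\eps\rfloor$. Taking $I=B_j^c\supset\cH_0$, we obtain, for $j\le m_1$,
\begin{equation}\label{clock}
Z_j(u)\le\lambda_j\ \Longrightarrow\ K(\rho_j\wedge u)\le L_j.
\end{equation}

\emph{Step 2: two families of events.} Put
\begin{align*}
A_s&=\{S_{L_j}\ge\ell_j-s\text{ for all }0\le j\le s\},&&0\le s\le m_1,\\
C_s&=\{Z_j(u_{s+1})\le\lambda_j,\ 0\le j\le s\}\cap\{K(u_j)\le L_j,\ 1\le j\le s+1\},&&0\le s<m_1,
\end{align*}
and $C_{m_1}=\emptyset$. The probability of $A_s$ does not depend on the variables on which we conditioned. By the Poisson limit of Bernoulli sequences and \eqref{lambda},
\begin{equation}\label{limit}
\P(A_s)\to\zeta\quad\text{as }\eps\to0.
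\end{equation}
The events $C_s$ decrease with $s$. Let $s^\star$ be the first $s$ for which $C_s$ fails. We record two properties of $C_s$ for $s<m_1$.
\begin{itemize}
\item[(a)] For every $L$, the indicator of $C_s\cap\{K(u_{s+1})\le L\}$ is a scan function of $x_1\cdots x_L$.
\item[(b)] On $C_s$, if $j\le s$ and $S_{L_j}<\ell_j-s$, then $K(u_{s+1})\le L_j$.
\end{itemize}
For (a), keep only the cells with time at most $u_{s+1}$. This smaller scan ends after $K(u_{s+1})$ steps. The quantities $p_i\wedge u_{s+1}$, $i\in\cH_0$, and $K(u_j)$, $j\le s+1$, are non-decreasing functions of its outcome. Hence so are the $Z_j(u_{s+1})$, and $C_s$ is a down-set.

For (b), suppose that $K(u_{s+1})>L_j$. By \eqref{clock}, $\rho_j<u_{s+1}$ and $K(\rho_j)\le L_j$. Then \eqref{SV} and \eqref{count} give $S_{L_j}\ge V(\rho_j)\ge\ell_j-s$.

\emph{Step 3: an exceedance implies $A_{s^\star}$.} Suppose that $\FDP(R_{\hs})>\alpha$, and write $s=s^\star$. First,
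\begin{equation}\label{fail}
\hs\le m_1\ \Longrightarrow\ \hs\ge1\ \text{ and }\ V(u_{\hs})\ge k_{\hs}.
\end{equation}
Indeed, $R_0$ is empty, and by \eqref{safe} the set $R_{\hs}$ contains fewer than $\hs$ alternatives. It thus omits a $p$-value that is at most $u_{\hs}$. So it has $\ell_{\hs}-1$ elements, all with $p$-values at most $u_{\hs}$, and at least $k_{\hs}$ of them are nulls.

If $\hs<m_1$, then \eqref{fail} gives $p_{(\ell_{\hs})}\le u_{\hs}$. Hence $Z_{\hs}(u_{\hs+1})=Z_{\hs}>\lambda_{\hs}$, and $C_{\hs}$ fails. Since also $s\le m_1$, we have $s\le\hs$ in all cases.

We next show that
\begin{equation}\label{enough}
V(u_{s+1})\ge k_s.
\end{equation}
If $\hs\le(s+1)\wedge m_1$, this follows from \eqref{fail}. Two cases remain.
\begin{itemize}
\item If $s=m_1<\hs$, then $Z_s$ is finite, so $V(\infty)=m-s\ge k_s$.
\item If $s<m_1$ and $\hs>s+1$, then $Z_j\le\lambda_j$ for all $j\le s+1$. By minimality of $s$, the event $C_s$ can fail only through $K(u_{s+1})>L_{s+1}$. But $K(\rho_{s+1})\le L_{s+1}$ by \eqref{clock}, so $\rho_{s+1}<u_{s+1}$. The $k_{s+1}$ smallest $p$-values in $B_{s+1}^c$ are then nulls, and \eqref{enough} follows.
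\end{itemize}

Finally, we check the constraints of $A_s$. Let $j\le s$ with $j<\hs$. By \eqref{clock} and \eqref{SV}, $S_{L_j}\ge V(\rho_j)$. This is at least $\ell_j-s$: use \eqref{count} if $\rho_j<u_{s+1}$, and otherwise use \eqref{enough} and $k_s\ge\ell_j-s$. The only other possibility is $j=s=\hs$. Then $s\ge1$ and $C_{s-1}$ holds, so $K(u_s)\le L_s$. By \eqref{fail}, $S_{L_s}\ge V(u_s)\ge k_s=\ell_s-s$. Thus $A_s$ holds.

\emph{Step 4: passing from $A_s$ to $A_{s+1}$.} We show that, for $s<m_1$,
\begin{equation}\label{switch}
\P(C_s\cap A_{s+1})-\P(C_s\cap A_s)\le|\P(A_{s+1})-\P(A_s)|.
\end{equation}
Let $c_a=\max(\{0\}\cup\{\ell_j-s:j\le s,\ L_j\le a\})$, so that $c_a\le k_s\le k_{s+1}$. Then
$$A_s=\{S_a\ge c_a\ \forall a\},\qquad A_{s+1}=\{S_a\ge c_a-1\ \forall a\}\cap\{S_{L_{s+1}}\ge k_{s+1}\}.$$
Put $E=A_{s+1}\setminus A_s$ and $E^*=A_s\setminus A_{s+1}=A_s\cap\{S_{L_{s+1}}<k_{s+1}\}$. Split $E$ into the events $E_L$ on which $L$ is the first index $a$ with $S_a<c_a$.

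Fix $L$ with $\P(E_L)>0$. On $E_L$ we have $S_L=c_L-1<k_{s+1}\le S_{L_{s+1}}$, so $L<L_{s+1}$. Let
$$G=\{S_a\ge c_a\text{ for all }a<L\},\qquad C'=C_s\cap\{K(u_{s+1})\le L\}.$$
On $E_L$, some $j\le s$ satisfies $L_j\le L$ and $S_{L_j}<\ell_j-s$. By (b), $C_s\cap E_L=C'\cap E_L$.

Conditionally on $G$ and $S_L=v$, the word $x_1\cdots x_L$ is uniform among the allowed words. By (a) and Lemma~\ref{lem:efron}, the function $h(v)=\P(C'\mid G,S_L=v)$ is non-decreasing. Because $L<L_{s+1}$, each of $E_L$ and $E^*$ is the intersection of $G$ with an event determined by $(S_a)_{a\ge L}$. By the Markov property, $\P(C'\mid E_L)=h(c_L-1)$. Likewise, if $\P(E^*)>0$, then $\P(C'\mid E^*)$ is an average of values $h(v)$ with $v\ge c_L$. Therefore
$$\P(C_s\mid E_L)=\P(C'\mid E_L)\le\P(C'\mid E^*)\le\P(C_s\mid E^*).$$
Summing over $L$ gives
$$\P(C_s\cap E)-\P(C_s\cap E^*)\le\{\P(E)-\P(E^*)\}\,\P(C_s\mid E^*),$$
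which implies \eqref{switch}. If $\P(E^*)=0$, then \eqref{switch} is immediate.

\emph{Step 5: conclusion.} Since $C_s=\{s^\star>s\}$,
$$\one_{A_{s^\star}}=\one_{A_0}+\sum_{s<m_1}\one_{C_s}\big(\one_{A_{s+1}}-\one_{A_s}\big).$$
By Steps 3 and 4, the conditional probability of an exceedance is at most
$$\P(A_0)+\sum_{s<m_1}|\P(A_{s+1})-\P(A_s)|.$$
Integrate over the $\delta_i$ and let $\eps\to0$. By \eqref{limit}, the bound tends to $\zeta$. \qed

\subsection{Proof of Theorem~\ref{th:opt}}\label{sec:proofopt}
We first recall the Poisson property. Under $Q_I$, the minimum $p_{(1:I)}$ has the continuous distribution function $1-\exp(-\sum_{i\in I}\Lambda_i)$, so $T_1(I)$ is standard exponential. Given this minimum and its index, the other $p_i$, $i\in I$, are independent, with continuous cumulative hazards $(\Lambda_i(\cdot)-\Lambda_i(p_{(1:I)}))_+$. By induction, the increments $T_k(I)-T_{k-1}(I)$ are independent standard exponential variables. Note also that, under \eqref{Cont}, the $T_k(I)$ and the $Z_j$ are continuous functions of $p$ with values in $[0,\infty]$.

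\emph{Proof of (i).} Let $s=m-|I|$. The condition $|I|>\alpha m$ is equivalent to $\ell_s\le m$. For $j\le s$, we always have $Z_j\le\sum_{i=1}^m\Lambda_i(p_i\wedge p_{(\ell_j)})$. Under $Q_I$ this bound is attained, by removing $j$ of the $s$ vanishing $p$-values. Hence $Z_j=T_{\ell_j-s}(I)$ if $\ell_j>s$, and $Z_j=0$ otherwise. By \eqref{lambda},
\begin{equation}\label{exact}
Q_I(\hs>s)=Q_I(Z_j<\lambda_j\text{ for all }j\le s)=\zeta.
\end{equation}
When $\hs>s$, at least $\ell_s$ hypotheses are rejected, which is an exceedance by \eqref{unsafe}. The strict inequalities in \eqref{exact} persist when the zeros are replaced by a small enough $\delta$. So the FDX is at least $\zeta$ under $Q_I$, and its lower limit as $\delta\to0$ is at least $\zeta$ by Fatou's lemma. Theorem~\ref{th:control} provides the matching upper bounds.

\emph{Proof of (ii).} Fix $I$ such that $s=m-|I|$ satisfies $\ell_s\le m$, and put $B=I^c$. By Fubini's theorem, for almost every $p_I$ we have $|R|\ge|\THz|$ at $(p_B,p_I)$ for almost every $p_B$. Take such a $p_I$, and suppose that the strict inequalities in \eqref{exact} hold at $(0_B,p_I)$. They persist for $p_B$ in a neighborhood of $0_B$, which has positive probability. Hence $|R(p_B,p_I)|\ge\ell_s$ for some $p_B$, and $|R(0_B,p_I)|\ge\ell_s$ by monotonicity.

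So $|R|\ge\ell_s$ holds $Q_I$-almost surely on $\{\hs>s\}$, an event of probability $\zeta$. On the other hand, $Q_I(|R|\ge\ell_s)\le\zeta$ by \eqref{unsafe}. Thus
\begin{equation}\label{null}
Q_I(|R|\ge\ell_s,\ \hs\le s)=0.
\end{equation}

Now $Q$-almost every $p$ satisfies $p_i>0$ and $F_i(t)<F_i(p_i)$ for all $i$ and all $t<p_i$. Suppose that $|R|>|\THz|$ at such a point, and let $s=\hs(p)$. Then $\ell_s\le|R(p)|\le m$, and some $I$ of size $m-s$ has $T_{k_s}(I)>\lambda_s$. By continuity, this inequality persists at all points $p'$ with $p'_i\in(p_i-\delta,p_i]$ for $i\in I$ and $p_i'=0$ for $i\notin I$, provided $\delta$ is small. These points form a set of positive $Q_I$-probability. On it we have $\hs\le s$, and $|R|\ge\ell_s$ by monotonicity. This contradicts \eqref{null}. \qed

\subsection{Proof of Theorem~\ref{th:ipb}}
The procedure $\PB$ rejects fewer than $\ell_{s_0}$ hypotheses, in the order $\sigma$, so it is contained in $R_{s_0}$. The procedure $\IPB$ rejects $R_s$ for a stop $s$, and every stop is at least $s_0$. This proves the inclusion.

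For the FDX bound, condition on the alternatives, and use $u_j$, $B_j$ and $V$ as above. Following \cite{LR,Roq}, consider the index
$$\ts=\min\{s:u_{s+1}>\tau_s\}\le m_1,$$
which is now deterministic. If $1\le s\le\ts$ and $s$ is a stop, then $u_s\le\tau_{s-1}\le\tau_s<p_{(\ell_s)}$, so $B_s\subset R_s$. By \eqref{safe}, every stop $s\le\ts$ therefore has $\FDP(R_s)\le\alpha$.

Let $E=\{V(\tau_{\ts})\ge k_{\ts}\}$ and $\widetilde\beta=\beta(B_{\ts})$. Since $\cH_0\subset B_{\ts}^c$, \eqref{Indep} and \eqref{beta} give $\P(E)\le\widetilde\beta\le\zeta$. Outside $E$, at most $\ts+k_{\ts}-1$ of the $p$-values are at most $\tau_{\ts}$. So $\ts$ is a stop, $s_0\le\ts$, and $\FDP(R_{s_0})\le\alpha$. We distinguish two cases, according to the deterministic number $\widetilde\beta$.

Suppose that $\widetilde\beta\le\eta$. An exceedance of $\IPB$ requires either $E$ or an exceedance of $R_{s_1}$. By Theorem~\ref{th:control}, its probability is at most $\eta+(\zeta-\eta)=\zeta$.

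Suppose that $\widetilde\beta>\eta$. The set $B_{\ts}$ is eligible in the definition of $b_{\ts}$, so $b_{\ts}>\eta$. Outside $E$ the stage $\ts$ is a stop, so $\IPB$ can select $s_1$ only if $s_1$ is a stop with $s_1\le\ts$. Hence there is no exceedance outside $E$, and the probability of an exceedance is at most $\widetilde\beta\le\zeta$. \qed

\subsection{Proof of Proposition~\ref{prop:gain}}
We have $-\log(1-\alpha\theta)<\alpha\theta/(1-\theta)$. So we can choose $t_0\in(\alpha\theta,\alpha)$ such that
\begin{equation}\label{t0}
-(1-\theta)\log(1-t_0)<\alpha\theta.
\end{equation}
Let $t_1=(1+\alpha)/2$ and $N=\lfloor\theta n\rfloor$. Take $F_i(t)=t$ for $i\le n$, and $F_i(t)=(t-t_1)_+/(1-t_1)$ for $i>n$. Take $p_i=0$ for $i\le N$, $p_i=t_0$ for $N<i\le n$, and $p_i=1$ for $i>n$. Let $\bar s\le n$ be the first stage with $\ell_{\bar s}>n$.

For $\ell\le\ell_{\bar s}$, the sets $I$ in the definition of $\tau^{\rm PB}_\ell$ have at least $n$ elements. For $t\le t_1$, the largest tail probability there is thus $\P(\Bin[n,t]\ge\lfloor\alpha\ell\rfloor+1)$. By Chebyshev's inequality, $\tau^{\rm PB}_\ell=\alpha\ell/n+o(1)$, uniformly in $\ell\le\ell_{\bar s}$. Since $\alpha\theta<t_0$, $\PB$ makes exactly $N$ rejections for large $n$.

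Consider $\THz$ at any fixed level. If $\ell_s\le N$, then $Z_s=0$. If $N<\ell_s\le n$, then $Z_s\le-(n-N)\log(1-t_0)$ and $k_s>\alpha N$. The Gamma lower bound on $\lambda_s$ gives $\lambda_s\ge\alpha\theta n-o(n)$, so $Z_s\le\lambda_s$ by \eqref{t0}. Finally $Z_{\bar s}=\infty$. Hence $\hs=\bar s$, and at least $n$ hypotheses are rejected. In particular, $s_1=\bar s$.

It remains to check that $\IPB$ selects $s_1$. The stage $\bar s$ is a stop, because $\tau_{\bar s}<1$. A stop $s<\bar s$ has $\ell_s>N$ and $\tau_s<t_0$, so only the first $N$ indices are eligible in $b_s$. Thus $b_s\le\P(\Bin[n-s,\tau_s]\ge k_s)$. Here
$$k_s-(n-s)\tau_s=\frac{sk_s}{n}+o(n)\ge\alpha(1-\alpha)\theta^2n-o(n).$$
By Chebyshev's inequality, $b_s\to0$ uniformly over these stops. \qed

\subsection{Proof of Proposition~\ref{prop:no}}
The choice of $m$ gives $\lfloor\alpha(m-1)\rfloor=\lfloor\alpha m\rfloor=1$. The last two critical values of $\PB$ therefore concern two successes among three and among two hypotheses, respectively. Since $F_1(\zeta/2)=1$, we obtain $\tau_{m-1}^{\rm PB}\ge\zeta/2$ and $\tau_m^{\rm PB}\ge\zeta$.

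Under $Q_{\{1,2\}}$ we have $p_1\le\zeta/2$ almost surely. So $\PB$, and hence $R$, rejects everything on $\{p_2\le\zeta\}$. This is an exceedance, and it already has probability $\zeta$. If $|R(p)|=m$ at a point with $p_1>0$ and $p_2>\zeta$, monotonicity would add an event of positive $Q_{\{1,2\}}$-probability, which is impossible. The same argument applies with $3$ in place of $2$. Thus $|R(p)|=m$ and $p_1>0$ together force $p_2\vee p_3\le\zeta$.

In the configuration of the statement, $\PB$ rejects the $m-2$ alternatives, and so does $R$. Since $1/(m-1)\le\alpha$, an exceedance requires $|R|=m$. Its probability is therefore at most $\P(p_2\vee p_3\le\zeta)=\zeta^2$. \qed

\end{document}
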